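\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eus}{\mathfrak s}
\newcommand{\caO}{\mathcal O}
\newcommand{\caM}{\mathcal M}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\gQ}{Q_8}
\newcommand{\gD}{D_8}
\newcommand{\gH}{H(p^3)}
\newcommand{\gM}{M(p^3)}

\title[Upper ramification sequences by differentiation]{A short proof of Elder's theorem on upper ramification sequences in degree $p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Elder determined which upper ramification breaks $u_1\leq u_2<u_3$ occur
when a local field of characteristic $p$ has a totally ramified Galois
extension with nonabelian group of order $p^3$. We derive his theorem from
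one formula, valid for all four types of group: $u_3$ is the larger of
$u_2+u_1/p$ and the pole order of an explicit element of the base field. The
proof combines one differentiation of an Artin-Schreier equation with a
commutator estimate.
\end{abstract}

\maketitle

\section{Introduction}
By the theorem of Hasse and Arf, an abelian extension of local fields has
integral upper ramification breaks. The smallest $p$-groups that escape this
theorem have order $p^3$, and for these Elder \cite{elder} found all the
breaks that occur in characteristic $p$. His proof reduces the last
Artin-Schreier generator term by term, with a separate computation for the
quaternion group, and then assembles the breaks of five auxiliary extensions.

Here we prove his theorem without computing any such reduction. Reducing a
generator $f$ means subtracting some $g^p-g$, and a derivation kills $g^p$.
What remains of the correction is small, so the derivative of the unreduced
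$f$ either gives the last break $u_3$ or shows that $u_3\leq u_2+u_1/p$.
The opposite inequality always holds, and follows in a few lines from the
fact that the group is not commutative.

The closest earlier method is that of Imai \cite{imai}, who computes the
breaks for a family of groups containing the Heisenberg group and the dihedral
group of order $8$ (see also \cite{imai2}). He too differentiates an
Artin-Schreier generator over an intermediate field, and for these two groups
we claim no novelty for the formula in Theorem \ref{formula}. To show that his
upper bound is attained, he follows leading coefficients through the graded
pieces of Galois cohomology. Proving the lower bound directly removes that
step, and our argument also covers the two remaining groups. The link between
conductors and differentials is classical; see \cite{kato}. For odd $p$ and
finite residue field, the breaks are also governed by Abrashkin's nilpotent
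Artin-Schreier theory \cite{abrashkin}, which Gundlach and Seguin \cite{gs}
apply to groups of class two. We use none of these results, only the textbook
facts recalled below and the additive form of Hilbert's Theorem 90.

\subsection{Nonabelian groups of order $p^3$}
Each such group $G$ is presented by generators $\sigma_1,\sigma_2,\sigma_3$
and relations
\begin{equation}\label{gps}
\sigma_3\text{ central},\quad \sigma_3^p=1,\quad
\sigma_1\sigma_2=\sigma_2\sigma_1\sigma_3,\quad
\sigma_1^p=\sigma_3^{a_1},\quad \sigma_2^p=\sigma_3^{a_2},
\end{equation}
where
\[(a_1,a_2)=\begin{cases}
(0,0)&\text{for the Heisenberg group }\gH,\ p>2,\\
(1,0)&\text{for the group $\gM$ of exponent $p^2$},\ p>2,\\
(1,0)&\text{for the dihedral group }\gD,\ p=2,\\
(1,1)&\text{for the quaternion group }\gQ,\ p=2.
\end{cases}\]
The center of $G$ is $\langle\sigma_3\rangle$.

\subsection{Local fields}
Let $K=k((\pi))$ with $k$ perfect of characteristic $p$, and write $\caO_K$
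and $\caM_K$ for its valuation ring and maximal ideal. The normalized valuation
of a finite extension $E$ is $v_E$. We measure all pole orders on the scale of
$K$, setting
\[\deg \xi=-v_K(\xi)\in\mathbb Q\cup\{-\infty\}\qquad(\xi\in K^\sep).\]
If $z\in E^\times$ and $p\nmid v_E(z)$, then, as $[E:E^p]=p$, each $\xi\in E$
has a unique expansion
\begin{equation}\label{expand}
\xi=\sum_{i=0}^{p-1}\xi_i^pz^i,\qquad \xi_i\in E.
\end{equation}
The nonzero terms have valuations that are distinct modulo $p$, so $\deg\xi$
is the largest of their degrees.

\subsection{Ramification breaks}\label{breaks}
We need three facts from \cite[Chapter IV]{serre} about the group $\Gamma$ of
a totally ramified Galois $p$-extension $E/F$.
\begin{itemize}
\item[(R1)] The lower numbering is compatible with subgroups, and the upper
numbering with quotients.
\item[(R2)] If $\sigma\in\Gamma_i$ and $\xi\in E$, then
$v_E((\sigma-1)\xi)\geq v_E(\xi)+i$.
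\item[(R3)] $[\Gamma,\Gamma_i]\subseteq\Gamma_{i+1}$ for $i\geq1$.
\end{itemize}
Let $N/K$ be totally ramified with group $G$. Its lower breaks
$l_1\leq l_2\leq l_3$ and its upper breaks, counted with multiplicity, satisfy
\[u_1=l_1,\qquad u_2=u_1+\frac{l_2-l_1}{p},\qquad u_3=u_2+\frac{l_3-l_2}{p^2}.\]
By (R3), $G_{l_3}$ is central, so it equals $\langle\sigma_3\rangle$. By (R1),
its fixed field $M$ is a $C_p^2$-extension of $K$ with upper breaks $u_1,u_2$
and lower breaks $l_1,l_2$, and $N/M$ has break $l_3$.

If $u_1<u_2$, we choose the generators so that either
\[G_{l_2}=\langle\sigma_2,\sigma_3\rangle,\qquad\text{or}\qquad
G\cong\gD,\gM\ \text{ and }\ G_{l_2}=\langle\sigma_1\rangle.\]
This is possible because \eqref{gps} holds for any noncommuting pair in $\gH$
or $\gQ$, and is preserved by $\sigma_1\mapsto\sigma_1\sigma_2^j$ in $\gM$ and
by $\sigma_2\mapsto\sigma_1\sigma_2$ in $\gD$. We call the second alternative
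the \emph{reversed case}. The case $u_1=u_2$ counts as not reversed.

\subsection{Special polynomials}
Put $\wp(X)=X^p-X$ and
\[S(X,Y)=\frac{X^p+Y^p-(X+Y)^p}{p}\in\bZ[X,Y].\]
Directly from the definition,
\begin{gather}
S(X+1,Y)-S(X,Y)=S(X+Y,1)-S(X,1),\label{S1}\\
\sum_{j=0}^{p-1}S(X+j,1)=\frac{X^p+p-(X+p)^p}{p}\equiv1\pmod p.\label{S2}
\end{gather}

\subsection{Artin-Schreier extensions}\label{AS}
Call $\alpha\in E$ \emph{reduced} if $v_E(\alpha)\geq0$ or
$p\nmid v_E(\alpha)$. By cancelling leading terms one at a time, any $f\in E$
can be written as
\begin{equation}\label{reduce}
f=\alpha+\wp(g),\qquad \alpha\text{ reduced},\quad g\in E,\quad
\deg g\leq\tfrac1p\deg f.
\end{equation}
If $\wp(z)=\alpha$ is reduced and $E(z)/E$ is ramified, then its break is
$-v_E(\alpha)=-v_{E(z)}(z)$, a positive integer prime to $p$
\cite[Chapter IV, \S2, Exercise 5]{serre}.

\subsection{Main results}\label{results}
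We start with the defining equations, a uniform version of
\cite[Theorem 1.2]{elder}.

\begin{theorem}\label{as-gen}
Let $M=K(x_1,x_2)$ be a $C_p^2$-extension with $\wp(x_j)=\kappa_j\in K$, and
let $G$ act on $M$ by $(\sigma_i-1)x_j=\delta_{ij}$. Put
\[\eus=-\kappa_2x_1+a_1S(x_1,\kappa_1)+a_2S(x_2,\kappa_2).\]
The $G$-extensions of $K$ that contain $M$ and induce this action are exactly
the fields $M(x_3)$ with $\wp(x_3)=\eus+\kappa_3$ and $\kappa_3\in K$.
\end{theorem}

Return to $N/K$ as in \S\ref{breaks}, and pick $x_1,x_2\in M$ with
$(\sigma_i-1)x_j=\delta_{ij}$. Let $(y_1,y_2)$ be $(x_2,x_1)$ in the reversed
case and $(x_1,x_2)$ otherwise, and put $\beta_i=\wp(y_i)$. By (R1), the field
$L=K(y_1)$ has break $u_1$, the other subfields of $M$ of degree $p$ over $K$
have break $u_2$, and $N/L$ has lower breaks $l_2<l_3$.

Translate $y_1$ by an element of $K$ so that $\beta_1$ is reduced. We may then
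assume that
\begin{equation}\label{beta2}
\beta_2=\sum_{i=0}^{p-1}\mu_i^p\beta_1^i,\qquad \mu_i\in K,\quad\mu_0\in\caO_K.
\end{equation}
Indeed, as long as $\deg\mu_0>0$, replacing $y_2$ by $y_2-\mu_0$ turns the
term $\mu_0^p$ into $\mu_0$, and expanding again gives a new $\mu_0$ of smaller
degree. Now $\beta_2$ is reduced too, so $\deg\beta_i=u_i$. Any choice with
these properties will do, in particular the one made in
\cite[Lemma 3.6]{elder}. Finally, take $x_3$ from Theorem \ref{as-gen} and
translate it so that $\kappa_3$ is reduced in $K$.

Let $D=\beta_1\,d/d\beta_1$ be the derivation of $K$ with $D\beta_1=\beta_1$.
It extends uniquely to every separable algebraic extension. Put
\[\Omega=\kappa_2D\kappa_1+a_1\kappa_1^{p-1}D\kappa_1+a_2\kappa_2^{p-1}D\kappa_2\in K.\]

\begin{theorem}\label{formula}
For each of the four groups,
\[u_3=\max\left\{u_2+\frac{u_1}{p},\ \deg(\Omega+D\kappa_3)\right\}.\]
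\end{theorem}

Letting $\kappa_3$ vary gives the classification. To state it, set
\[r=\deg\sum_{i=1}^{p-2}\mu_i^p\beta_1^i,\qquad
s=\deg\bigl(\mu_{p-1}^p\beta_1^{p-1}\bigr),\qquad
t=\deg\bigl((\mu_{p-1}+1)^p\beta_1^{p-1}\bigr),\]
so that $u_2=\max\{r,s\}$. If $p=2$ and $u_1=u_2$, then $\mu_1$ is a unit, and
we write $\mu_1=\omega+\epsilon$ with $\omega\in k$ and
$e=v_K(\epsilon)\in(0,\infty]$.

\begin{theorem}[{Elder \cite[Theorem 1.6]{elder}}]\label{main}
Either $u_3=B_G$, or $u_3$ is an integer prime to $p$ and greater than $B_G$,
where $B_G$ is as follows. In the reversed case, $B_{\gD}=2u_2$ and
$B_{\gM}=pu_2$. Otherwise,
\begin{align*}
B_{\gD}&=u_1+u_2,\\
B_{\gH}&=\max\{s+u_1,\ r+\tfrac{u_1}{p}\},\\
B_{\gM}&=\begin{cases}
\max\{pu_1,\ s+u_1,\ r+\frac{u_1}{p}\}&\text{if }\mu_{p-1}\notin-1+\caM_K,\\
\max\{(p-1)u_1+\frac{u_1}{p},\ t+u_1,\ r+\frac{u_1}{p}\}&\text{if }\mu_{p-1}\in-1+\caM_K,
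\end{cases}\\
B_{\gQ}&=\begin{cases}
\max\{\frac{3u_1}{2},\ 2u_1-2e\}&\text{if }u_1=u_2\text{ and }\omega^3=1,\\
2u_2&\text{otherwise}.
\end{cases}
\end{align*}
With $G$, $x_1$ and $x_2$ fixed, each of these values of $u_3$ occurs for
some $\kappa_3$.
\end{theorem}

\subsection{Outline}
Theorem \ref{as-gen} is proved in \S\ref{embed}. In \S\ref{diff} we express
$u_3$ as the degree of a derivative, and differentiate $\eus$. In \S\ref{ram}
we prove the lower bound and deduce Theorems \ref{formula} and \ref{main}.
Nonintegral breaks are the subject of \S\ref{app}.

\section{Artin-Schreier generators}\label{embed}
We use Witt's method for constructing $p$-extensions \cite{witt}, with the
elements $A_i$ that appear in \cite[Theorem 1.2]{elder}.

\begin{proof}[Proof of Theorem \ref{as-gen}]
Extend $\sigma_i$ to the polynomial ring $M[X]$ by $\sigma_iX=X+A_i$, where
\[A_1=-x_2+a_1S(x_1,1),\qquad A_2=a_2S(x_2,1),\qquad A_3=1.\]
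By \eqref{S2}, $\sigma_i^pX=X+a_i$ for $i=1,2$. Also
\begin{equation}\label{comm}
(\sigma_1\sigma_2-\sigma_2\sigma_1)X=(\sigma_1-1)A_2-(\sigma_2-1)A_1=1.
\end{equation}
So the relations \eqref{gps} hold, and $G$ acts on $M[X]$. Since
$x_i+\kappa_i=x_i^p$, identity \eqref{S1} gives $(\sigma_i-1)\eus=\wp(A_i)$.

Let $N/K$ be a $G$-extension as in the theorem. The map
$\sigma\mapsto\sigma X-X$ is a cocycle with values in $M\subset N$. As
$H^1(G,N)=0$, some $x_3\in N$ has $(\sigma_i-1)x_3=A_i$ for all $i$. Then
$x_3\notin M$, and $\wp(x_3)-\eus$ is fixed by $G$, so it lies in $K$.

Conversely, for $\kappa_3\in K$ the polynomial $P=\wp(X)-\eus-\kappa_3$ is
fixed by $G$. A root $z\in M$ would satisfy $(\sigma_i-1)z\in A_i+\bF_p$, hence
$(\sigma_1\sigma_2-\sigma_2\sigma_1)z=1$ by \eqref{comm}, although $M/K$ is
abelian. So $P$ is irreducible, and $M[X]/(P)$ is a field of degree $p^3$ over
$K$ on which $G$ acts faithfully.
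\end{proof}

If $M/K$ is totally ramified, then so is $M(x_3)/K$, because no proper
subgroup of $G$ maps onto $G/\langle\sigma_3\rangle$.

\section{Differentiating the Artin-Schreier generators}\label{diff}
From now on we keep the notation of \S\ref{results}, and put
\[c=u_2+\frac{u_1}{p},\qquad f=\eus+\kappa_3.\]

\subsection{The last break as the degree of a derivative}

\begin{lemma}\label{shift}
For $E=K,L,M$ and $\xi\in E$ we have $\deg D\xi\leq\deg\xi+d_E$, with equality
if $p\nmid v_E(\xi)$, where
\[d_K=0,\qquad d_L=\bigl(1-\tfrac1p\bigr)u_1=u_2-\frac{l_2}{p},\qquad
d_M=\bigl(1-\tfrac1p\bigr)c=u_2-\frac{l_2}{p^2}.\]
\end{lemma}
\begin{proof}
Differentiating \eqref{expand} gives $D\xi=(Dz/z)\sum_i i\,\xi_i^pz^i$. This
proves the assertion with $d_E=\deg(Dz/z)$, and $z=\beta_1$ gives $d_K=0$.
Suppose $E'=E(z)$ has break $b$ over $E$, with $\wp(z)=\alpha$ reduced. From
$Dz=-D\alpha$ we get $\deg z+d_{E'}=\deg\alpha+d_E$, that is,
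$d_{E'}=d_E+(1-\frac1p)\,b/[E:K]$. Apply this to $L/K$ and $M/L$, whose breaks
are $u_1$ and $l_2=u_1+p(u_2-u_1)$.
\end{proof}

\begin{lemma}\label{key}
Let $E$ be $L$ or $M$, and suppose that $f\in E$. Then there is a $g\in E$ with
\[u_3=\deg(Df+Dg)\qquad\text{and}\qquad\deg Dg\leq\tfrac1p\deg f+d_E.\]
\end{lemma}
\begin{proof}
Write $f=\alpha+\wp(g)$ as in \eqref{reduce}. Then $D\alpha=Df+Dg$, and Lemma
\ref{shift} gives the bound on $Dg$. Since $\sigma_3$ moves $x_3$, the break
$n$ of $E(x_3)/E$ is the last upper break of $N/E$, by (R1). Thus $n=l_3$ if
$E=M$, and $n=l_2+(l_3-l_2)/p$ if $E=L$. In both cases Lemma \ref{shift} gives
\[\deg D\alpha=\frac{n}{[E:K]}+d_E=u_2+\frac{n-l_2}{[E:K]}=u_3.\qedhere\]
\end{proof}

\subsection{The derivative of $\eus$}
From $Dx_i=-D\kappa_i$ we obtain
$DS(x_i,\kappa_i)=(\kappa_i^{p-1}-x_i^{p-1})D\kappa_i$. Hence
\begin{equation}\label{Df}
Df=(\Omega+D\kappa_3)-R,\qquad R=x_1D\kappa_2+\sum_{i=1}^2a_ix_i^{p-1}D\kappa_i.
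\end{equation}
Let $b_i=\deg\kappa_i=\deg D\kappa_i=p\deg x_i$, so that $(b_1,b_2)$ is
$(u_2,u_1)$ in the reversed case and $(u_1,u_2)$ otherwise. Among the monomials
$x_i^j\kappa_i^{p-j}$ with $0<j<p$, the one with $j=1$ has the largest degree.
Therefore
\begin{equation}\label{m}
\deg\eus,\ \deg R\ \leq\ m:=\max_{i=1,2}
\left\{b_2+\frac{b_1}{p},\ a_i\Bigl((p-1)b_i+\frac{b_i}{p}\Bigr)\right\}.
\end{equation}

The derivation $D$ acts on $K^p\beta_1^i$ as multiplication by $i$. So
$K=K^p\oplus DK$, the map $D$ is bijective on $DK$, and nonzero elements of
$DK$ have degree prime to $p$. Write $\Omega=\Omega_0+\Omega_1$ with
$\Omega_0\in K^p$ and $\Omega_1\in DK$. Then
\begin{equation}\label{w}
w:=\deg(\Omega+D\kappa_3)=\max\{\deg\Omega_0,\ \deg(\Omega_1+D\kappa_3)\}.
\end{equation}
Outside the reversed case we have $\kappa_i=\beta_i$, and substituting
\eqref{beta2} into $\Omega$ gives
\begin{align}
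\Omega_0&=(\mu_{p-1}+a_1)^p\beta_1^p&&\text{for }\gD,\gH,\gM,\label{O1}\\
\Omega_0&=(1+\mu_1+\mu_1^2)^2\beta_1^2,\quad
\Omega_1=\mu_0^2(1+\mu_1^2)\beta_1&&\text{for }\gQ.\label{O2}
\end{align}

\section{Ramification theory}\label{ram}

\begin{lemma}\label{lower}
We have $u_3\geq c$.
\end{lemma}
\begin{proof}
Choose $x\in x_3+M$ with $\alpha=\wp(x)$ reduced in $M$, so that
$v_M(\alpha)=-l_3$. Let $\tau_i\in\{\sigma_1,\sigma_2\}$ be the generator that
moves $y_i$. Its restriction to $M$ lies in $\Gal(M/K)_{l_i}$. The elements
$z_i=(\tau_i-1)x$ lie in $M$, and by \eqref{comm}
\[(\tau_1-1)z_2-(\tau_2-1)z_1=\pm1.\]
So $v_M((\tau_j-1)z_i)\leq0$ for some ordering $(i,j)$ of $1,2$, and
$v_M(z_i)\leq-l_j<0$ by (R2). Using (R2) again,
\[-pl_j\geq v_M(\wp(z_i))=v_M((\tau_i-1)\alpha)\geq l_i-l_3.\]
Thus $l_3\geq l_i+pl_j\geq l_2+pl_1$, which says that $u_3\geq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
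We must show that $u_3=\max\{c,w\}$. By \eqref{Df}, the element $g$ of Lemma
\ref{key} satisfies
\begin{equation}\label{u3}
u_3=\deg\bigl((\Omega+D\kappa_3)+(Dg-R)\bigr),
\end{equation}
so the task is to bound $Dg-R$. Let $h=\max\{u_1+u_2,\,pa_1b_1,\,pa_2b_2\}$ be
the largest degree among the three terms defining $\Omega$. Then $c<h$ and
$m<h$. Since $\kappa_3$ is reduced,
$\deg\kappa_3\leq\max\{0,\deg D\kappa_3\}\leq\max\{w,h\}$. Hence
$\deg f\leq\max\{w,h\}$.

\emph{Suppose that $w\geq h$.} Take $E=M$. Then
$\deg Dg\leq\frac1pw+(1-\frac1p)c<w$ and $\deg R<w$, so $u_3=w>c$.

\emph{Suppose that $w<h$.} Then $h=u_1+u_2$. Otherwise exactly one term of
$\Omega$ would have degree $h$ (for $\gQ$, note that $2b_1$ and $2b_2$ cannot
both exceed $u_1+u_2$), and $p$ would divide $h$. That would give
$\deg\Omega_0=h>w$, contrary to \eqref{w}.

So $a_i=1$ implies $pb_i\leq u_1+u_2$, which forces $b_i=u_1$ and
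$(p-1)u_1\leq u_2$. In particular we are not in the reversed case, and $m=c$ in
\eqref{m}.
\begin{itemize}
\item If $G\not\cong\gQ$, then $f\in L$. Taking $E=L$ gives
\[\deg Dg\leq\tfrac1p(u_1+u_2)+\bigl(1-\tfrac1p\bigr)u_1=u_1+\tfrac1pu_2\leq c.\]
\item If $G\cong\gQ$, then $\deg\Omega_1\leq u_2$ by \eqref{O2}, so
$\deg D\kappa_3\leq\max\{u_2,w\}$ by \eqref{w}. Thus $\deg f\leq\max\{c,w\}$,
and we take $E=M$.
\end{itemize}
Either way,
\[\deg(Dg-R)\leq\tfrac1p\max\{c,w\}+\bigl(1-\tfrac1p\bigr)c.\]
If $w>c$, the right side is less than $w$, and \eqref{u3} gives $u_3=w$. If
$w\leq c$, then \eqref{u3} gives $u_3\leq c$, and Lemma \ref{lower} gives
equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $B=\max\{c,\deg\Omega_0\}$. By Theorem \ref{formula} and \eqref{w},
\[u_3=\max\{B,\deg\xi\},\qquad \xi=\Omega_1+D\kappa_3\in DK.\]
So $u_3$ is $B$ or a larger integer prime to $p$. Every $\kappa_3\in DK$ is
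reduced and, by \S\ref{embed}, defines a totally ramified $G$-extension. Its
generators are as in \S\ref{breaks}, since that condition depends only on their
action on $M$. As $\kappa_3$ runs over $DK$, so does $\xi$. The choices $\xi=0$
and $\xi=D(\pi^{-n})$, with $p\nmid n>B$, give $u_3=B$ and $u_3=n$.

It remains to see that $B=B_G$. In the reversed case
$\Omega=(\beta_1+\beta_2^{p-1})D\beta_2$ has degree $pu_2$, a multiple of $p$,
so $B=\deg\Omega_0=pu_2$. In the other cases we read $\deg\Omega_0$ from
\eqref{O1} and \eqref{O2}.

Let $p>2$, and recall that $c=\max\{r,s\}+u_1/p$. For $\gH$ we have
$\deg\Omega_0=s+u_1$, so $B=B_{\gH}$. For $\gM$ we have $\deg\Omega_0=t+u_1$.
If $\mu_{p-1}\notin-1+\caM_K$, then $t=\max\{s,(p-1)u_1\}$, and otherwise
$s=(p-1)u_1$. These give the two expressions for $B_{\gM}$.

Let $p=2$. The element $\beta_1+\beta_2=\mu_0^2+(\mu_1+1)^2\beta_1$ is reduced
and $K(y_1+y_2)$ has break $u_2$, so $t=u_2$. For $\gD$ this gives
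$B=\deg\Omega_0=u_1+u_2$. It also shows that $\omega\neq1$ when $u_1=u_2$. For
$\gQ$,
\[\deg\Omega_0=2u_1+2\deg(1+\mu_1+\mu_1^2).\]
If $u_1=u_2$ and $\omega^3=1$, then $1+\mu_1+\mu_1^2=\epsilon+\epsilon^2$ has
degree $-e$, and $c=3u_1/2$. Otherwise $1+\mu_1+\mu_1^2$ has degree
$\deg\mu_1^2=u_2-u_1$, and $B=2u_2$.
\end{proof}

\section{Application}\label{app}
Theorem \ref{formula} shows that $u_3$ fails to be an integer exactly when
equality holds in Lemma \ref{lower}. This never happens for $\gD$, since
$B_{\gD}>c$. For the other groups it happens, with a suitable $\kappa_3$,
whenever $\Omega_0=0$. With $\kappa_1=\pi^{-1}$, formulas \eqref{O1} and
\eqref{O2} provide examples: take $\kappa_2=\pi^{-p-1}$ for $\gH$,
$\kappa_2=-\pi^{1-p}$ for $\gM$, and, if $k$ contains a primitive cube root of
unity $\omega$, take $\kappa_2=\omega^2\pi^{-1}$ for $\gQ$. We recover Elder's
observation that $\gD$ is the only one of the four groups whose upper breaks
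are always integers.

\end{document}
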